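\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\hat}{\widehat}

\title[Finiteness theorems for product identities]{Finiteness theorems for product identities and generalized eta quotients}
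\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linear relations among infinite products are usually found one level at a time, often by specializing an identity in several variables. We show that once the number of terms or the weight is fixed, finitely many identities account for all levels. For each $n$, every minimal $n$-term relation among generalized eta quotients is a specialization of one of finitely many theta function identities. For each $k$, the holomorphic generalized eta quotients of weight $k$ come from finitely many products in several variables, which extends Mersmann's theorem on ordinary eta quotients. In weight $1/2$, only the triple and quintuple products have a free parameter. These results rest on a bound for the number of theta factors of a product in terms of its orders at the cusps, which we deduce from Sanders' quantitative idempotent theorem. We give applications to three-term eta identities and to Rogers--Ramanujan type sums.
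\end{abstract}

\maketitle

\section{Introduction}

Let $\tau$ lie in the upper half-plane $\H$ and put $q := e^{2\pi i\tau}$. As in \cite{pascadi}, we abbreviate $(x;q) := \prod_{n\ge0}(1-xq^n)$ and $\la x;q\ra := (x;q)(q/x;q)$. The triple and quintuple product identities are
\begin{align}
(q;q)\la x;q\ra &= \sum_{j\in\Z}(-1)^j q^{j(j-1)/2}x^j, \label{eq:triple}\\
(q;q)\la x;q\ra\la qx^2;q^2\ra &= \sum_{j\in\Z}\big(q^{j(3j-1)/2}x^{3j}-q^{j(3j+1)/2}x^{3j+1}\big). \label{eq:quintuple}
\end{align}
Pascadi \cite{pascadi} added nonuple and undecuple identities to this list. By specializing product identities he obtained linear relations among generalized eta functions of levels $7$, $10$ and $13$, and he asked about other levels. Relations of this kind are plentiful: they include Ramanujan's forty identities \cite{forty} and the several thousand eta identities collected by Somos \cite{somos}. At a fixed level they can be handled by algorithms \cite{frye,hemmecke}. This paper is about what happens when the level is unrestricted.

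By a \emph{product} we mean a function
\[
P_f(q) := \prod_{n\ge1}(1-q^n)^{f(n)}, \qquad f:\Z\to\Z \text{ even and periodic}.
\]
These are the finite products of the \emph{theta factors} $\la q^a;q^b\ra$ (with $0<a<b$) and $(q^b;q^b)$ and of their inverses. Up to a power of $q$, they are the generalized eta quotients \cite{yang}, with ordinary eta factors allowed. The \emph{length} of $P_f$ is the least number of factors needed, counted with multiplicity, and its \emph{weight} is $f(0)/2$. An identity
\begin{equation}\label{eq:identity}
\sum_{j=1}^n c_j\,q^{r_j}P_{f_j}(q)=0 \qquad (c_j\in\C^\times,\ r_j\in\Z)
\end{equation}
is \emph{minimal} if any $n-1$ of its terms are linearly independent. Every identity is a sum of minimal ones.

A \emph{theta quotient} in $x=(x_1,\dots,x_d)$ is a monomial times a finite product of factors $\la x^a;x^b\ra^{\pm1}$ and $(x^b;x^b)^{\pm1}$, with $a,b\in\Z^d$. A \emph{specialization} is a substitution $x_i=q^{t_i}$, $t_i\in\Z$, that turns these factors into theta factors. For example, Weierstrass' three-term relation gives minimal identities of unbounded level in this way. Our first theorem says that finitely many such sources suffice.

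\begin{theorem}[Identities with $n$ terms]\label{thm:linear}
For every $n\ge2$ there is a finite list of identities $\sum_{j=1}^n c_j\Theta_j(x)=0$ among theta quotients with the following property. Every minimal identity \eqref{eq:identity}, of any level, is a specialization of an identity on the list, multiplied by a common factor $cq^rP_f(q)$.
\end{theorem}

This is an analogue for infinite products of the theorems of Mann \cite{mann} and Conway--Jones \cite{conway} on vanishing sums of roots of unity. For ordinary eta quotients, which involve only the factors $(q^b;q^b)$, the case $n=3$ is simpler to state.

\begin{corollary}[Three-term eta identities]\label{cor:eta}
Up to common factors and substitutions $q\mapsto q^m$, there are only finitely many minimal three-term identities among ordinary eta quotients.
\end{corollary}

After multiplication by a suitable power of $q$, a product is a modular form with a multiplier and with possible poles at the cusps. We call it \emph{holomorphic} if it has no poles. Zagier conjectured, and Mersmann \cite{mersmann} proved, that each weight contains only finitely many holomorphic ordinary eta quotients that are neither rescalings nor products of others; see Bhattacharya \cite{bhat1} for a shorter proof. This is false for generalized eta quotients, as the specializations of \eqref{eq:triple} show. The correct statement allows parameters. A \emph{family} is an expression
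\begin{equation}\label{eq:family}
\Pi(x;q)=P_g(q)\prod_{i=1}^s\la q^{\alpha_i}x^{\lambda_i};q^b\ra^{m_i},
\end{equation}
where $x=(x_1,\dots,x_d)$, $d\ge0$, the function $g$ has period $b$, $\alpha_i,m_i\in\Z$ and $\lambda_i\in\Z^d\setminus\{0\}$. Its \emph{members} are the products that equal $\pm q^r\,\Pi(q^{t_1},\dots,q^{t_d};q^{t_0})$ for some integers $r,t_i$ with $t_0\ge1$ and no vanishing factor.

\begin{theorem}[Holomorphic products]\label{thm:holomorphic}
For every $k$ there is a finite list of families, all of whose members are holomorphic, such that every holomorphic product of weight at most $k$ is a product of at most $2k$ members of these families.
\end{theorem}

The holomorphic modular forms of weight $1/2$ are linear combinations of unary theta series \cite{serre}. The ordinary eta quotients among them were classified by Mersmann; see also \cite{bhat2,lemke}. For general products we determine all families with a free parameter.

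\begin{theorem}[Triple and quintuple products]\label{thm:half}
There is a finite set $\mathcal X$ of products such that every holomorphic product of weight $1/2$ is either $P(q^m)$ with $P\in\mathcal X$, or a monomial multiple of
\[
(Q;Q)\la X;Q\ra \qquad\text{or}\qquad (Q;Q)\la X;Q\ra\la QX^2;Q^2\ra,
\]
where $Q=\pm q^a$ and $X=\pm q^{a'}$ for some integers $a\ge1$ and $a'$.
\end{theorem}

\begin{remark}
Exceptions do occur. One is Ramanujan's formula \cite[\S1.7]{lost}
\[
\frac12\sum_{j\in\Z}\big(q^{j^2}+q^{5j^2}\big)=(q^{10};q^{10})\la -q;q^{10}\ra\frac{\la q^8;q^{20}\ra}{\la q^4;q^{20}\ra},
\]
whose exponents lie in two square classes.
\end{remark}

All of these results depend on one estimate. Given a period $N$ of $f$, let $\deg f$ be four times the mean absolute order at the cusps of the modular form attached to $P_f(q^{1/N})$; the formula is \eqref{eq:degree}. Everything we prove holds for any choice of $N$.

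\begin{theorem}[Degree bounds length]\label{thm:length}
If $\deg f\le\delta$, where $\delta\ge2$, then $P_f$ is a product of at most $\exp(\delta^{4+o(1)})$ factors $(q^a;q^b)^{\pm1}$ with $1\le a\le b$. Moreover, the length of $P_f$ is bounded in terms of $\delta$ alone.
\end{theorem}

Gritsenko, Skoruppa and Zagier \cite{gsz} bound the number of factors of a theta block in terms of its weight. Their products have two variables and a single base, with no theta function in the denominator. Theorem \ref{thm:length} needs none of these restrictions. It also constrains the product sides of Rogers--Ramanujan type identities. Below, $(x;q)_n:=(x;q)/(xq^n;q)$.

\begin{corollary}[Rogers--Ramanujan type sums]\label{cor:rr}
Let $A$ be an integer-valued quadratic polynomial on $\Z^r$ with positive definite leading part, let $d_1,\dots,d_r$ be positive integers, and let $|\varepsilon(n)|\le1$. Suppose that
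\[
\sum_{n\in\Z_{\ge0}^r}\frac{\varepsilon(n)\,q^{A(n)}}{(q^{d_1};q^{d_1})_{n_1}\cdots(q^{d_r};q^{d_r})_{n_r}}=c\,q^sP_f(q)
\]
with $c\ne0$ and $P_f$ of weight $0$. Then $P_f(q)\prod_i(q^{d_i};q^{d_i})$ is holomorphic of weight $r/2$. Hence it is described by Theorem \ref{thm:holomorphic}, and the length of $P_f$ is bounded in terms of $r$ alone.
\end{corollary}

Our finite lists come from compactness arguments, and we do not compute them.

\begin{question}
What are the set $\mathcal X$ and the list in Theorem \ref{thm:linear} for $n=3$? Do the theorems extend to all modular units, whose product expansions involve arbitrary roots of unity?
\end{question}

\section{Overview and Notation}

\subsection{Methods}
The orders of $P_f$ at the cusps are weighted sums of the Fourier coefficients of $f$. If we could bound the $\ell^1$ norm $M$ of these coefficients, the quantitative idempotent theorem of Green and Sanders \cite{green} would write $f$ as a signed sum of boundedly many residue classes. However, recovering the coefficients from the orders loses a factor $1+O(1/p)$ at every prime $p\mid N$, and the total loss is unbounded. The same loss appears in the inequality of Mersmann and Rouse--Webb for ordinary eta quotients \cite{bhat1,rouse}.

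We therefore apply the idempotent theorem first, while $M$ is still unknown. With the singly exponential bounds of Sanders \cite{sanders}, the resulting decomposition shows that only $M^{O(1)}$ primes matter. The loss is then $O(\log^2M)$, and the inequality $M\ll\delta\log^2M$ bounds $M$.

A Wronskian argument in the manner of Brownawell--Masser \cite{bm} and Voloch \cite{voloch} bounds the degree of the terms of a minimal identity. The valence formula does the same for holomorphic products. Once lengths are bounded, we pass to subsequences in which the remaining parameters are generic. This plan of bounding the length and then collecting solutions into families has a precedent in the study of integral factorial ratios; see \cite{sound}.

\subsection{Layout of paper}
Section \ref{sec:length} proves Theorem \ref{thm:length}. Section \ref{sec:linear} proves Theorem \ref{thm:linear} and Corollary \ref{cor:eta}. Section \ref{sec:holomorphic} is independent of Section \ref{sec:linear}, and proves Theorems \ref{thm:holomorphic} and \ref{thm:half} and Corollary \ref{cor:rr}.

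\subsection{Notation}
We write $e(t):=e^{2\pi it}$ and $B(t):=\{t\}^2-\{t\}+\frac16$. The letter $p$ denotes a prime, $v_p$ the $p$-adic valuation and $\mu$ the M\"obius function. For a set of primes $\mQ$, let $\N_\mQ$ be the set of positive integers whose prime factors lie in $\mQ$. For a function $f(n)=\sum_{\theta\in\Q/\Z}\hat f(\theta)e(n\theta)$ on $\Z$, put
\[
\|f\|:=\sum_\theta|\hat f(\theta)|.
\]
If $f$ is the indicator function of a residue class modulo $d$, then $|\hat f|$ is the uniform probability measure on $\frac1d\Z/\Z$. A \emph{signed sum} of residue classes is a sum of their indicator functions with signs, repetitions allowed.

Let $W\ne0$ be a weakly holomorphic modular form of weight $k$ on a subgroup $\Gamma$ of finite index in $\mathrm{SL}_2(\Z)$, or a holomorphic root of such a form. We write $\ord_\gamma W$ for the least exponent of $q$ in $W|_k\gamma$. By the valence formula, the mean of $\ord_\gamma W$ over $\gamma\in\Gamma\backslash\mathrm{SL}_2(\Z)$ is at most $k/12$, with equality if $W$ has no zeros in $\H$.

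\section{Structure of products of bounded degree}\label{sec:length}

\subsection{Orders at the cusps}
For a row vector $a=(a_1,a_2)\in\Q^2\setminus\Z^2$, the Siegel function $S_a$ is a constant multiple of $q^{(a_1^2-a_1+1/6)/2}\la e(a_2)q^{a_1};q\ra$. By \cite[Ch.~2, \S1]{kubert}, $S_a^{12N}$ is a modular function for $\Gamma(N)$ when $Na\in\Z^2$, and $S_a(\gamma\tau)$ is a constant multiple of $S_{a\gamma}(\tau)$. For $a\in\Z^2$ we put $S_a:=\eta^2$, which has weight $1$. In both cases
\begin{equation}\label{eq:siegel}
\ord_\gamma S_a=\tfrac12B\big((a\gamma)_1\big).
\end{equation}

For an even function $f:\Z\to\Z$ of period $N$, define
\[
\Omega_f(u):=\sum_{n\bmod N}f(n)B(un/N),\qquad G_f(\tau):=q^{\Omega_f(1)/4}P_f(q^{1/N}).
\]
Then $G_f^2$ is a constant multiple of $\prod_{n=0}^{N-1}S_{(n/N,0)}^{f(n)}$. So $G_f$ has weight $f(0)/2$ and a multiplier of finite order on $\Gamma(N)$. If $\gamma$ has top row $(u,v)$, then $\ord_\gamma G_f=\Omega_f(u)/4$. Let $\Av$ denote the mean over all pairs $(u,v)$ modulo $N$ with $\gcd(u,v,N)=1$. We define
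\begin{equation}\label{eq:degree}
\deg f:=\Av\,|\Omega_f(u)|.
\end{equation}
The valence formula gives $\Av\,\Omega_f(u)=f(0)/6$. In particular, $\deg f=f(0)/6$ when $P_f$ is holomorphic.

The Fourier series of $B$ shows that
\begin{equation}\label{eq:H}
\Omega_f(u)=\frac N{\pi^2}H_f\Big(\frac uN\Big),\qquad\text{where}\quad H_f(\theta):=\sum_{k\ge1}\frac{\hat f(k\theta)}{k^2}.
\end{equation}
Every $\theta\in\Q$ equals $u/N$ for some period $N$. Hence $P_f$ is holomorphic if and only if $H_f\ge0$ on $\Q$. Taking $\gamma=\left(\begin{smallmatrix}u&-1\\1&0\end{smallmatrix}\right)$, we also obtain
\begin{equation}\label{eq:radial}
\big|P_f(e(\theta)e^{-t})\big|\asymp t^{-f(0)/2}e^{-H_f(\theta)/t}\qquad(t\to0^+),
\end{equation}
with constants depending on $f$ and $\theta$.

\begin{lemma}[Natural boundary]\label{lem:boundary}
If $f\ne0$, then $P_f$ has no meromorphic continuation across any arc of the unit circle.
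\end{lemma}

\begin{proof}
By M\"obius inversion, $H_f(\theta_0)\ne0$ for some $\theta_0\in\frac1N\Z$. If $p\theta\equiv\theta_0\pmod1$ and $\theta\notin\frac1N\Z$, then $H_f(\theta)=p^{-2}H_f(\theta_0)\ne0$. These $\theta$ are dense as $p$ varies, and \eqref{eq:radial} excludes meromorphy at each $e(\theta)$.
\end{proof}

\subsection{Averaged dilations}
Let $D_kf(n):=f(n/k)$ if $k\mid n$, and $D_kf(n):=0$ otherwise. Then $\hat{D_kf}(\theta)=\hat f(k\theta)/k$, so the $D_k$ are commuting isometries for $\|\cdot\|$. For a finite set of primes $\mQ$, put
\[
R_\mQ:=\prod_{p\in\mQ}\frac{1-1/p}{1-D_p/p}=\prod_{p\in\mQ}\Big(1-\frac1p\Big)\sum_{k\in\N_\mQ}\frac{D_k}{k}.
\]
This is a convex combination of the $D_k$. By the first expression and Mertens' theorem, its inverse has norm
\begin{equation}\label{eq:inverse}
\|R_\mQ^{-1}\|\le\prod_{p\in\mQ}\frac{p+1}{p-1}\ll\log^2(2+|\mQ|).
\end{equation}

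\begin{lemma}[Norm formula]\label{lem:norm}
Let $f$ have period $d$, and put $h(\theta):=\sum_{k\in\N_\mQ}k^{-2}\hat f(k\theta)$. Let $\mQ(u)$ be the set of primes in $\mQ$ that divide both $u$ and $d$. Then
\[
\|R_\mQ f\|=\prod_{p\in\mQ,\ p\nmid d}\Big(1-\frac1{p^2}\Big)\sum_{u\bmod d}\Big|h\Big(\frac ud\Big)\Big|\prod_{p\in\mQ(u)}\Big(1-\frac1p\Big).
\]
\end{lemma}

\begin{proof}
We have $\hat{R_\mQ f}=\prod_{p\in\mQ}(1-1/p)\cdot h$. Let $k$ be the order of $d\theta$ in $\Q/\Z$. Then $h(\theta)=0$ unless $k\in\N_\mQ$, in which case $h(\theta)=k^{-2}h(k\theta)$.

The $\theta$ with a given $k$ and with $k\theta=u/d$ are the fractions $(u+dj)/(dk)$, where $j$ is taken modulo $k$ and $\gcd(u+dj,k)=1$. There are none if a prime of $\mQ(u)$ divides $k$. Otherwise there are $k\prod_{p\mid k,\,p\nmid d}(1-1/p)$ of them. Summing $k^{-2}$ times this count over $k\in\N_\mQ$ gives an Euler product. Its factor is $1+1/p$ if $p\nmid d$, is $1$ if $p\in\mQ(u)$, and is $(1-1/p)^{-1}$ otherwise.
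\end{proof}

\begin{lemma}[Comparison with the degree]\label{lem:compare}
Let $f$ be even of period $N$, and let $\mP$ be the set of primes dividing $N$. Then $\|R_\mP f\|\le15\deg f$.
\end{lemma}

\begin{proof}
Put $w(u):=\prod_{p\mid\gcd(u,N)}(1-1/p)$. Exactly $Nw(u)$ residues $v$ satisfy $\gcd(u,v,N)=1$. Hence \eqref{eq:H} gives $\sum_u|H_f(u/N)|w(u)\le\pi^2\deg f$.

Apply Lemma \ref{lem:norm} with $d=N$ and $\mQ=\mP$. Here $h(\theta)=\sum_{\gcd(k,N)=1}\mu(k)k^{-2}H_f(k\theta)$. Multiplication by such a $k$ permutes the residues $u$ and preserves $w$. Therefore
\[
\|R_\mP f\|=\sum_u|h(u/N)|w(u)\le\frac{\zeta(2)}{\zeta(4)}\,\pi^2\deg f=15\deg f.\qedhere
\]
\end{proof}

The next two results improve on \eqref{eq:inverse} for short signed sums of residue classes.

\begin{lemma}[Moduli with the same large prime factors]\label{lem:single}
Let $T\ge2$ be an integer and $\mQ$ a finite set of primes exceeding $T$. Let $y$ be a signed sum of $L$ residue classes with moduli $d_i$, and suppose that $v_p(d_i)$ is independent of $i$ for each $p\in\mQ$. Then
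\[
\|y\|\ll\|R_\mQ y\|+Le^{-T},
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $d:=\operatorname{lcm}(d_i)$. Define $h$ and $\mQ(u)$ as in Lemma \ref{lem:norm} for the function $y$, and put $Z(u):=\sum_{p\in\mQ(u)}1/p$. We have $\hat y(\theta)=\sum_{k\in\N_\mQ}\mu(k)k^{-2}h(k\theta)$. Multiplication by $k$ maps $\Z/d\Z$ onto the multiples of $\gcd(k,d)$, with fibers of size $\gcd(k,d)$. Hence
\[
\|y\|\le\zeta(2)\sum_{u\bmod d}|h(u/d)|\prod_{p\in\mQ(u)}\Big(1+\frac1p\Big)\ll\sum_{u\bmod d}|h(u/d)|\,e^{Z(u)}.
\]
If $Z(u)\le1$, then $e^{Z(u)}\le e^3\prod_{p\in\mQ(u)}(1-1/p)$. By Lemma \ref{lem:norm}, these $u$ contribute $O(\|R_\mQ y\|)$.

For the other $u$, write $h=\sum_i\pm h_i$ according to the residue classes. We have $|h_i|\le\zeta(2)/d_i$. Since $d/d_i$ has no prime factor in $\mQ$, the value $h_i(u/d)$ vanishes unless $u$ is a multiple of $d/d_i$. Choose $u$ uniformly among these $d_i$ multiples. The events $p\mid u$, for $p\in\mQ$ dividing $d$, are independent and have probability $1/p$. So the mean of $e^{TZ}$ is at most
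\[
\prod_{p>T}\Big(1+\frac{e^{T/p}-1}p\Big)\le\exp\Big(2T\sum_{p>T}\frac1{p^2}\Big)\le e^2.
\]
When $Z>1$ we have $e^Z\le e^{1-T}e^{TZ}$. Thus each $h_i$ contributes $O(e^{-T})$.
\end{proof}

\begin{proposition}[Few primes matter]\label{prop:noloss}
Let $f$ be a signed sum of $L\ge1$ residue classes with at most $l$ distinct moduli. For every finite set of primes $\mP$,
\[
\|f\|\ll1+\log^2(2l\log3L)\,\|R_\mP f\|,
\]
with an absolute implied constant.
\end{proposition}

\begin{proof}
Put $T:=\lceil4\log_22L\rceil$. We form a set $\mE$ of primes, starting with the primes up to $T$. For each pair of distinct moduli $d,d'$, consider the primes with $v_p(d)\ne v_p(d')$. Add all of them to $\mE$ if there are fewer than $T$, and add $T$ of them otherwise. Then $|\mE|\le l^2T$.

Call two moduli equivalent if they have the same valuation at every prime outside $\mE$. By construction, inequivalent moduli differ at $T$ or more primes of $\mE$. Let $f=\sum_cy_c$ be the decomposition by equivalence classes, and put $\mQ:=\mP\setminus\mE$. Lemma \ref{lem:single} applies to each $y_c$, and $Le^{-T}\le1$, so
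\begin{equation}\label{eq:step1}
\|f\|\ll1+\sum_c\|R_\mQ y_c\|.
\end{equation}

We now show that the $R_\mQ y_c$ barely cancel one another. Let $C_i$ be one of the residue classes, with modulus $d_i$. The function $|\hat{R_\mQ\one_{C_i}}|$ is bounded by a probability measure $\nu_i$ that is a convex combination of the uniform measures on $\frac1{kd_i}\Z/\Z$, $k\in\N_\mQ$. Suppose that $d_i$ and $d_j$ are inequivalent. After exchanging $i$ and $j$ if necessary, $v_p(d_i)>v_p(d_j)$ for all $p$ in a set $\mE'\subset\mE$ of size at least $T/2$. Let $U$ be the set of $\theta$ whose denominator has valuation at most $v_p(d_j)$ at every $p\in\mE'$. As $\mE'$ is disjoint from $\mQ$, we have $\nu_j(U)=1$ and $\nu_i(U)\le\prod_{p\in\mE'}p^{-1}$. Consequently
\[
\sum_\theta\min(\nu_i(\theta),\nu_j(\theta))\le2^{-T/2}.
\]
Any complex numbers $z_c$ satisfy $\sum_c|z_c|\le|\sum_cz_c|+2\sum_{c<c'}\min(|z_c|,|z_{c'}|)$. Applying this at each $\theta$, and using that $\min$ is subadditive in each argument, we get
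\begin{equation}\label{eq:step2}
\sum_c\|R_\mQ y_c\|\le\|R_\mQ f\|+L^22^{-T/2}\le\|R_\mQ f\|+1.
\end{equation}
Finally, $R_\mQ=R_{\mP\cap\mE}^{-1}R_\mP$. The claim follows from \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:inverse}.
\end{proof}

\subsection{Bounding the length}
We use the quantitative idempotent theorem in the following form.

\begin{theorem}[Sanders {\cite[Theorems 1.1 and 10.1]{sanders}}]\label{thm:sanders}
Let $M\ge1$, and let $f$ be an integer-valued function on a finite abelian group whose Fourier transform has $\ell^1$ norm at most $M$. Then $f$ is a signed sum of at most $\exp(M^{4+o(1)})$ cosets, and these cosets belong to $O(M)$ distinct subgroups.
\end{theorem}

The bound on the number of subgroups already appears in \cite[Theorem 1.3]{green}, but the doubly exponential bound given there for the number of cosets would not be enough for us.

\begin{proof}[Proof of Theorem \ref{thm:length}]
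Let $M:=\max(\|f\|,2)$. By Theorem \ref{thm:sanders} for $\Z/N\Z$, the function $f$ is a signed sum of $L\le\exp(M^{4+o(1)})$ residue classes $C_i$ with $O(M)$ distinct moduli. Proposition \ref{prop:noloss} and Lemma \ref{lem:compare} give $M\ll\delta\log^2M$. Hence $M\ll\delta\log^2\delta$ and $L\le\exp(\delta^{4+o(1)})$. This is the first assertion.

For the second we need a symmetric decomposition. Let $C(n)$ be the intersection of those classes $\pm C_i$ that contain $n$, or $\Z$ if there are none. The sets $C(n)$ form a collection $\mathcal F$ of at most $4^L$ residue classes, which is closed under negation. The value $f(n)$ depends only on $C(n)$, and a class $C\in\mathcal F$ contains $n$ if and only if it contains $C(n)$. By M\"obius inversion on the poset $\mathcal F$, there are unique integers $z(C)$, bounded in terms of $L$, with $f=\sum_{C\in\mathcal F}z(C)\one_C$. Since $f$ is even, uniqueness gives $z(-C)=z(C)$. A pair $C\ne-C$ corresponds to a factor $\la q^a;q^b\ra$. A class with $C=-C$ corresponds to $(q^b;q^b)$ or to $(q^{b/2};q^{b/2})/(q^b;q^b)$.
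\end{proof}

\begin{corollary}[Ordinary eta quotients]\label{cor:etalength}
If $P_f=\prod_{b\mid N}(q^b;q^b)^{r_b}$ and $\deg f\le\delta$, then $\sum_b|r_b|$ is bounded in terms of $\delta$.
\end{corollary}

\begin{proof}
The function $f$ is invariant under multiplication by units modulo $N$. Average its decomposition into $L$ classes over these units. The class $a+b\Z$ becomes $\varphi(b')^{-1}\sum_{k\mid b'}\mu(k)\one_{kb''\Z}$, where $b''=\gcd(a,b)$ and $b'=b/b''$. The absolute values of these coefficients sum to at most $2$. Since the functions $\one_{b\Z}$ are linearly independent, $\sum_b|r_b|\le2L$.
\end{proof}

\section{Linear identities and generalized eta quotients}\label{sec:linear}

\subsection{The degree of a minimal identity}

\begin{lemma}[Wronskian bound]\label{lem:wronskian}
In a minimal identity \eqref{eq:identity} with $f_1=0$, and for any common period $N$, we have $\deg f_j\le\frac23(n-1)(n-2)$ for all $j$.
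\end{lemma}

\begin{proof}
Write $G_j:=G_{f_j}$ and $k_j:=f_j(0)/2$. After replacing $q$ by $q^{1/N}$, the identity reads $\sum_jc_jq^{s_j}G_j=0$ with $s_j\in\Q$.

We first show that $(k_j,s_j)$ is independent of $j$. Apply $\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)\in\Gamma(N)$. For some nonzero constants $c_j'$ this gives
\[
\sum_jc_j'\,G_j(\tau)\,w^{k_j}\,e\big({-s_j}/(Nw)\big)=0,\qquad w=N\tau+1.
\]
The $G_j$ have a common real period. So for fixed $\tau$, the equation also holds along a sequence $w\to\infty$. The left side is meromorphic in $w^{-1/2}$ at $0$, so it vanishes for all $w$. The functions $w^ke(-s/(Nw))$ with distinct $(k,s)$ are linearly independent. Hence the terms with any given value of $(k_j,s_j)$ are linearly dependent, and minimality forces all these values to agree.

Thus $\sum_jc_jG_j=0$, where $G_1=1$ and all $G_j$ are modular functions for a subgroup of finite index. The Wronskian $W$ of any $n-1$ of the $G_j$ is nonzero, and up to a constant it does not depend on which function is omitted. It is weakly holomorphic of weight $(n-1)(n-2)$. Put $o_j:=\ord_\gamma G_j$. Omitting a function of least order, we see that $\ord_\gamma W\ge\sum_jo_j-\min_jo_j$. Each $o_j$ has mean zero, so the valence formula gives
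\[
\Av\big({-\min_jo_j}\big)\le\tfrac1{12}(n-1)(n-2).
\]
Since $o_1=0$, we have $\Av|o_j|=2\,\Av\max(0,-o_j)\le\frac16(n-1)(n-2)$. Finally, $\deg f_j=4\,\Av|o_j|$.
\end{proof}

\subsection{Lifting identities to several variables}
Let $V\subset\Q^D$ be a subspace containing a vector with positive entries. A basis of $V\cap\Z^D$ identifies this lattice with $\Z^d$, and expresses the coordinates as $t_i=v_i\cdot t'$ with $v_i,t'\in\Z^d$. For $\Phi\in\C[[X_1,\dots,X_D]]$, put $\Phi|_V:=\Phi(x^{v_1},\dots,x^{v_D})$. Each monomial in $x$ arises only finitely often, so this is a well-defined formal series. Its exponents lie in the monoid $\mathcal M$ generated by the $v_i$. Setting $x=q^{t'}$ recovers $\Phi(q^{t_1},\dots,q^{t_D})$ for positive $t\in V\cap\Z^D$.

\begin{lemma}[Lifting]\label{lem:lifting}
Let $\Phi_1,\dots,\Phi_n\in\C[[X_1,\dots,X_D]]$. Let $\mathcal T$ be the set of $t\in\Z_{>0}^D$ for which the series $\Phi_j(q^{t_1},\dots,q^{t_D})$ are linearly dependent. Then $\mathcal T$ is covered by finitely many subspaces $V$ as above for which the $\Phi_j|_V$ are linearly dependent over $\C$.
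\end{lemma}

\begin{proof}
By induction on the dimension, it suffices to prove the following: if the $\Phi_j|_V$ are linearly independent, then $\mathcal T\cap V$ lies in finitely many proper subspaces of $V$.

Suppose not. Then there is a sequence of points $t'$ of $\mathcal T\cap V$ on which each nonzero integer linear form vanishes only finitely often. By a diagonal argument, we may assume that each such form has eventually constant sign. These signs define a total order on the group $\Z^d$ of exponents, in which the nonzero elements of $\mathcal M$ are positive.

Let $\Phi\ne0$ be a series with exponents in $\mathcal M$. By Dickson's lemma, its support has a finite subset $\mathcal S$ such that the whole support lies in $\mathcal S+\mathcal M$. The least element $\sigma$ of $\mathcal S$ is therefore the least exponent of $\Phi$. Far along the sequence, $\sigma\cdot t'<\sigma'\cdot t'$ for all other $\sigma'\in\mathcal S$, and hence for all other exponents $\sigma'$ of $\Phi$. So $\Phi(q^{t'})$ has order exactly $\sigma\cdot t'$.

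By Gaussian elimination, the span of the $\Phi_j|_V$ has a basis of $n$ series with distinct least exponents. Far along the sequence their specializations have distinct orders, so they are linearly independent. This contradicts the definition of $\mathcal T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Divide a minimal identity by its first term, and multiply it by a power of $q$ so that all $r_j\ge1$. By Lemma \ref{lem:wronskian} and Theorem \ref{thm:length}, each $P_{f_j}$ has length bounded in terms of $n$.

Replace each power $q^{r_j}$ by a new variable $X$, each factor $(q^b;q^b)$ by $(X;X)$ with a new variable $X$, and each factor $\la q^a;q^b\ra$ by $\la X;XX'\ra=(X;XX')(X';XX')$ with two new variables. This produces power series $\Phi_1,\dots,\Phi_n$ that converge in the unit polydisc and specialize to the $q^{r_j}P_{f_j}$ at a positive vector $t$. Only finitely many tuples $(\Phi_j)$ can arise.

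Apply Lemma \ref{lem:lifting} to each tuple, and choose one nontrivial relation $\sum_jc_j\Phi_j|_V=0$ for each of the resulting subspaces. These relations are identities among theta quotients, and they form our list. The vector $t$ lies in one of the subspaces. The corresponding relation specializes to a nontrivial relation among the $q^{r_j}P_{f_j}$. By minimality, this is a multiple of the given identity.
\end{proof}

\subsection{Identities with three terms}

\begin{proof}[Proof of Corollary \ref{cor:eta}]
By Corollary \ref{cor:etalength}, the preceding proof can be run with the factors $(q^b;q^b)$ alone. It suffices to show that each identity on the resulting list which specializes to a minimal one is, after division by one term, an identity in a single monomial.

Group the bases $x^b$ by the primitive vector $\beta_c$ of which $b$ is a positive multiple, and put $q_c:=x^{\beta_c}$. The identity takes the form
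\[
c_1x^{r}\prod_cP_c(q_c)+c_2x^{r'}\prod_c\tilde P_c(q_c)=1\qquad(\text{all }|q_c|<1),
\]
where $P_c$ and $\tilde P_c$ are products, not both equal to $1$. At least one index $c$ occurs, since otherwise the three terms would be proportional.

The $\beta_c$ lie in an open half-space, so we may assume that $\beta_1$ spans an extreme ray of the cone they generate. Choose coordinates $q_1,x_2,\dots,x_d$, and write the identity as $P_1(q_1)U+\tilde P_1(q_1)\tilde U=1$. The functions $U$ and $\tilde U$ are holomorphic on the connected open set where $|q_c|<1$ for all $c\ne1$. By the choice of $\beta_1$, this set contains points with $|q_1|=1$.

Let $\partial:=x_i\,\partial/\partial x_i$ with $i\ge2$, so that $P_1\partial U+\tilde P_1\partial\tilde U=0$. Suppose that $\partial U\ne0$. Fixing generic $x_2,\dots,x_d$, we see that $P_1/\tilde P_1=-\partial\tilde U/\partial U$ continues across an arc of the unit circle. By Lemma \ref{lem:boundary}, $P_1=\tilde P_1$. Then $P_1=1/(U+\tilde U)$ continues as well, so $P_1=\tilde P_1=1$, a contradiction.

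Hence $\partial U=\partial\tilde U=0$ for every $i\ge2$. In $\partial\log U$ and $\partial\log\tilde U$, the monomial prefactor contributes a constant, and each $c\ne1$ contributes a power series in $q_c$ without constant term. These involve different monomials, so they vanish separately. It follows that no index $c\ne1$ occurs, and that $x^r$ and $x^{r'}$ are powers of $q_1$.
\end{proof}

\section{Holomorphic products and Rogers--Ramanujan type sums}\label{sec:holomorphic}

\subsection{Families of holomorphic products}
To the family \eqref{eq:family} we attach the continuous function
\[
\Psi(u,y):=\sum_{n\bmod b}g(n)B\Big(\frac{un}b\Big)+2\sum_im_iB\Big(\frac{u\alpha_i}b+\lambda_i\cdot y\Big)
\qquad\text{on }\Z/b\Z\times(\R/\Z)^d.
\]
The member $P_f$ with parameters $t_0$ and $t=(t_1,\dots,t_d)$ has period $N=bt_0$, and
\begin{equation}\label{eq:member}
\Omega_f(u)=\Psi(u,ut/N).
\end{equation}
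We call the family \emph{admissible} if $\Psi\ge0$. All members of an admissible family are holomorphic.

\begin{remark}
An admissible family may have poles in $x$. An example of weight $1$ is the quotient $(q;q)^2\la x_1x_2;q\ra/(\la x_1;q\ra\la x_2;q\ra)$ from the ${}_1\psi_1$ summation. Here $\Psi$ is even in $y$, and equals $4y_1y_2$ when $y_1,y_2\ge0$ and $y_1+y_2\le1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:holomorphic}]
We show that every sequence of holomorphic products of weight at most $k$ has a subsequence whose terms are products of members of finitely many fixed admissible families. This suffices. Indeed, enumerate the admissible families. If no finite list worked, we could choose the $\nu$th term of the sequence so that it is not a product of members of the first $\nu$ families. Also, a holomorphic product other than $1$ has weight at least $1/2$, so at most $2k$ members are needed.

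\emph{Step 1: grouping the factors.} The degrees are at most $k/3$, so the lengths are bounded by Theorem \ref{thm:length}. Pass to a subsequence in which the number, the kinds and the exponents of the theta factors are fixed. We may also assume that for any two factors, the ratio of their moduli is either constant or has height tending to infinity. Group the factors whose moduli have constant ratios.

Consider one group, and let $N$ be the least common multiple of its moduli. Splitting each $\la q^a;q^{b'}\ra$ into $N/b'$ factors with base $q^N$, we write the product of the group as
\[
P_g(q^{N/b})\prod_{i=1}^s\la q^{a_i};q^N\ra^{m_i},\qquad0<a_i<N.
\]
Here $b\mid N$, the function $g$ has period $b$, and $b,g,s,m_i$ are fixed.

\emph{Step 2: making the parameters generic.} Let $V\subset\Q^{s+1}$ be a minimal subspace containing $(N/b,a_1,\dots,a_s)$ for infinitely many terms, and keep only those terms. Choose coordinates $(t_0,t)$ on $V\cap\Z^{s+1}$ such that $N/b$ is a fixed positive multiple of $t_0$. After enlarging $b$ and rescaling $g$, we have $N=bt_0$ and $a_i=\alpha_it_0+\lambda_i\cdot t$. Absorb the factors with $\lambda_i=0$ into $P_g$. The product of the group is now a member of a fixed family $\Pi$.

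The vectors $t/N$ are bounded, since $0<a_i<N$. By the minimality of $V$, it follows that for fixed $j\in\Z$ and $\lambda\ne0$ the number $(jt_0+\lambda\cdot t)/N$ is an integer for only finitely many terms. By Weyl's criterion, the points $(u,ut/N)$, with $u$ running modulo $N$, become equidistributed in $\Z/b\Z\times(\R/\Z)^d$. We carry out this step for each group in turn.

\emph{Step 3: admissibility.} Fix a group, with $N$, $t$ and $\Pi$ as above. Let $f$ be the exponent function of the whole product, and let $f'$ range over the exponent functions of the other groups. By \eqref{eq:H} and \eqref{eq:member},
\begin{equation}\label{eq:positive}
0\le\frac N{\pi^2}H_f\Big(\frac uN\Big)=\Psi(u,ut/N)+\frac N{\pi^2}\sum_{f'}H_{f'}\Big(\frac uN\Big).
\end{equation}
Let $N'$ be the modulus of the group of $f'$, and write $N/N'=A/A'$ in lowest terms, so that $AA'\to\infty$. We have $|\hat{f'}|\ll1/N'$, and $\hat{f'}(ju/N)=0$ unless $A/\gcd(A,u)$ divides $j$. Hence
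\[
N\,|H_{f'}(u/N)|\ll\frac{\gcd(A,u)^2}{AA'}.
\]
The mean of $\gcd(A,u)$ over $u$ modulo $N$ is at most the number of divisors of $A$, which is $o(\sqrt{AA'})$. So the last sum in \eqref{eq:positive} is $o(1)$ for all but $o(N)$ residues $u$. If $\Psi$ took a negative value, then by Step 2 it would be below a fixed negative number for a positive proportion of the $u$. This contradicts \eqref{eq:positive}, so $\Pi$ is admissible.
\end{proof}

\subsection{The triple and quintuple products}
The last step of the next proof is the rank one case of the reflection argument in Macdonald's identities \cite{macdonald}, used in the converse direction.

\begin{proposition}[Admissible families of weight $1/2$]\label{prop:rankone}
Let $\Pi(x;q)$ be an admissible family in one variable $x$, with $g(0)=1$ and with at least one zero or pole. Then $\Pi$ is a monomial multiple of the left side of \eqref{eq:triple} or \eqref{eq:quintuple}, with $q$ and $x$ replaced by $Q=\pm q^a$ and $X=\pm q^{a'}x^\Delta$, for some integers $a,\Delta\ge1$ and $a'$.
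\end{proposition}

\begin{proof}
Put $x=e(z)$. For $a=(a_1,a_2)\in\Q^2$, let
\[
\vartheta_a(\tau,z):=q^{(a_1^2-a_1+1/6)/2}\,x^{a_1-1/2}\la e(a_2)q^{a_1}x;q\ra.
\]
This is a Jacobi theta function with characteristic, divided by $\eta$. It has weight $0$ and index $1/2$, and $\vartheta_a|\gamma$ is a constant multiple of $\vartheta_{a\gamma}$. Up to powers of $q$ and $x$, the function $\Pi(x;q^{1/b})$ equals
\[
\phi(\tau,z):=G_g(\tau)\prod_i\vartheta_{(\alpha_i/b,0)}(\tau,\lambda_iz)^{m_i}.
\]
This is a meromorphic Jacobi form of weight $1/2$ and index $m=\frac12\sum_im_i\lambda_i^2$.

\emph{Step 1: there are no poles.} The zeros and poles of $\phi$ lie on curves $z=y\tau+y'$ with $y,y'\in\Q$. Put $\mathbf a_i:=(\alpha_i/b+\lambda_iy,\lambda_iy')$. The order $\rho$ of $\phi$ along this curve is the sum of the $m_i$ for which $\mathbf a_i\in\Z^2$. The form $G_g\prod_iS_{\mathbf a_i}^{m_i}$ has weight $\frac12+\rho$. By \eqref{eq:siegel}, its order at $\gamma=\left(\begin{smallmatrix}u&v\\u'&v'\end{smallmatrix}\right)$ is $\frac14\Psi(u,uy+u'y')\ge0$. The valence formula gives $\frac12+\rho\ge0$, so $\rho\ge0$. Thus $\phi$ is holomorphic on $\H\times\C$. It has $2m$ zeros in a period parallelogram, so $m>0$.

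\emph{Step 2: $\Pi$ is a theta series.} For this step, replace $z$ by $2bz$ and rescale the $\lambda_i$ and $m$ accordingly. Then $m$ is an integer and the elliptic transformation laws have trivial multiplier. The theta decomposition \cite[\S5]{ez} reads
\[
\phi=\sum_{r\in\Z}h_r(\tau)\,q^{r^2/4m}x^r,
\]
where $h_r$ depends only on $r$ modulo $2m$. The $h_r$ are holomorphic on $\H$ and are modular of weight $0$ for a subgroup of finite index. The theta coefficients $h_r^\gamma$ of $\phi|\gamma$ are related to the $h_r\circ\gamma$ by an invertible constant matrix.

For real $y$ outside a discrete set, the product expansions give
\[
\big|(\phi|\gamma)(\tau,y\tau+y')\big|\ll|q|^{\Psi(u,y)/4-my^2}\le|q|^{-my^2}\qquad(q\to0),
\]
uniformly in real $y'$. Integrating against $e(-ry')$, we obtain $h_r^\gamma\ll|q|^{-m(y+r/2m)^2}$. Since $y$ can be taken arbitrarily close to $-r/2m$, the $h_r$ have no poles at the cusps, so they are constant. Returning to the original variables, we have
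\[
\Pi(x;q)=\sum_{n\in\Z}c_nq^{\kappa(n)}x^n,
\]
where $c_n$ is periodic and $\kappa$ is a quadratic polynomial with positive leading coefficient.

\emph{Step 3: reflections.} List the $n$ with $c_n\ne0$ as $\dots<n_0<n_1<\cdots$. Put $\Delta_j:=n_{j+1}-n_j$ and $\epsilon_j:=-c_{n_{j+1}}/c_{n_j}$. Fix $j$, and choose $s$ so that $\kappa(n)+sn$ is symmetric about $(n_j+n_{j+1})/2$. From the series, the coefficient of the lowest power of $q$ in $\Pi(xq^s;q)$ is $c_{n_j}x^{n_j}(1-\epsilon_jx^{\Delta_j})$. From the product, it is a signed monomial times the product of those factors $(1-x^{\pm\lambda_i})^{m_i}$ that do not involve $q$.

It follows that $\epsilon_j=\pm1$, and that $\Pi(\omega q^s;q)$ vanishes identically whenever $\omega^{\Delta_j}=\epsilon_j$. Comparing powers of $q$ gives
\[
c_n\omega^n+c_{n'}\omega^{n'}=0\qquad\text{whenever }n+n'=n_j+n_{j+1}.
\]
So the support is symmetric under $n\mapsto n'$, and in particular $\Delta_{j-1}=\Delta_{j+1}$. Taking $n=n_{j-1}$ and $n'=n_{j+2}$, we find $\epsilon_{j-1}\epsilon_{j+1}\omega^{2\Delta_{j+1}}=1$ for all $\Delta_j$ values of $\omega$. Hence
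\[
\Delta_j\mid2\Delta_{j+1},\qquad\epsilon_{j-1}\epsilon_{j+1}=\epsilon_j^{2\Delta_{j+1}/\Delta_j}\qquad\text{for all }j.
\]
After a shift of the index $j$, there are two possibilities.
\begin{enumerate}
\item[(i)] All $\Delta_j$ equal $\Delta$, and $\epsilon_j=\epsilon_0\sigma^j$ for some $\sigma=\pm1$.
\item[(ii)] $\Delta_{2j}=\Delta$ and $\Delta_{2j+1}=2\Delta$, while $\epsilon_{2j}=\epsilon_0\sigma^j$ and $\epsilon_{2j+1}=\sigma$ for some $\sigma=\pm1$.
\end{enumerate}
These are the gaps and the signs of the series in \eqref{eq:triple} and \eqref{eq:quintuple} respectively, with $Q=\sigma q^a$ and $X=\epsilon_0q^{a'}x^\Delta$. The numbers $a>0$ and $a'$ are chosen to match $\kappa$. They are integers because every $\kappa(n_j)$ is an integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
By the proof of Theorem \ref{thm:holomorphic}, every holomorphic product of weight $1/2$ is a member of one of finitely many admissible families with $g(0)=1$. In such a family, two factors differ by a signed monomial if their data $(\alpha_i\bmod b,\lambda_i)$ agree up to sign. Combine such factors, and discard those whose exponent becomes $0$. If none remain, the members are $P_g(q^{t_0})$, and we put $P_g$ into $\mathcal X$.

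Otherwise, choose $v\in\Z^d$ such that $\lambda\mapsto\lambda\cdot v$ is injective on the set of the $\pm\lambda_i$. Given a member with parameters $(t_0,t)$, consider the one-variable family
\[
\Pi(q^{t_1}x^{v_1},\dots,q^{t_d}x^{v_d};q^{t_0}).
\]
It is admissible, since its $\Psi$-function is $\Psi(u,ut/N+vy)$. It has a zero or a pole, because a factor with $|\lambda_i\cdot v|$ maximal cannot be cancelled by the others. Now apply Proposition \ref{prop:rankone} and set $x=1$.
\end{proof}

\subsection{Application to Rogers--Ramanujan type sums}

\begin{proof}[Proof of Corollary \ref{cor:rr}]
Put $P_{f^*}:=P_f\prod_i(q^{d_i};q^{d_i})$, which has weight $r/2$. Then
\[
c\,q^sP_{f^*}(q)=\sum_n\varepsilon(n)\,q^{A(n)}\prod_i\big(q^{d_i(n_i+1)};q^{d_i}\big).
\]
Let $q=\zeta e^{-t}$ with $\zeta$ a root of unity, and let $\zeta^{d_i}$ have order $m$. The product of the $m$ consecutive factors $1-q^{d_ij}$ starting at $j=j_0$ equals
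\[
1-e^{-tmd_ij_0}+O(te^{-td_ij_0}),
\]
so its modulus is at most $1+O(te^{-td_ij_0})$. Multiplying over blocks shows that each $(q^{d_i(n_i+1)};q^{d_i})$ is bounded, uniformly in $n_i$ and in $0<t<1$. Hence $P_{f^*}(\zeta e^{-t})=O(t^{-r/2})$. By \eqref{eq:radial}, $H_{f^*}\ge0$, so $P_{f^*}$ is holomorphic. Its degree is $r/6$, and Theorem \ref{thm:length} bounds its length.
\end{proof}

\end{document}
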